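\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{The Erd\H{o}s paradigm for the Connectivity game\\ on arbitrary graphs and matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the threshold bias of the Maker-Breaker Connectivity game on every graph, and more generally on every matroid, up to an absolute constant factor. It is of order $1/p_c$, where $p_c$ is the density at which a random subset of the board becomes spanning. The constant factor cannot be replaced by $1+o(1)$. For graphs we also determine the order of the threshold bias of the $(a:b)$ game, uniformly in $a$.
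\end{abstract}

\section{Introduction}

An \emph{$(a:b)$ Maker-Breaker game} is given by a finite set $X$, the \emph{board}, and an increasing family of \emph{winning sets} which contains $X$ but not $\emptyset$. A round consists of Breaker claiming $b$ free elements of $X$, followed by Maker claiming $a$ free elements. A player who finds too few free elements claims all of them. When the board is exhausted, Maker wins if his elements form a winning set, and Breaker wins if they do not. The \emph{threshold bias} $b_0(a)$ is the largest integer $b\ge 0$ for which Maker has a winning strategy. We write $b_0=b_0(1)$.

In the \emph{Connectivity game} on a connected graph $G$, the board is $E(G)$ and Maker wants a connected spanning subgraph. In the corresponding game on a matroid he wants a spanning set. Lehman~\cite{Lehman} solved the $(1:1)$ game in this generality: Maker wins if and only if there are two disjoint bases.

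The biased game has been understood only on special boards. On $K_n$, Chv\'atal and Erd\H{o}s~\cite{CE} proved that $b_0$ is of order $n/\ln n$ and at most $(1+o(1))n/\ln n$. Beck~\cite{Beck} proved the lower bound $(\ln 2-o(1))n/\ln n$, and Gebauer and Szab\'o~\cite{GS} showed that the upper bound is asymptotically tight. Hefetz, Mikala\v{c}ki and Stojakovi\'c~\cite{HMS} estimated $b_0(a)$ on $K_n$ for all $a$. The leading term for $a=\Theta(\ln n)$, which they left open, was found by Fouadi, El Ouali and Srivastav~\cite{FES}. Random graphs were treated in~\cite{SS,FGKN}. For a general graph with $n$ vertices and edge-connectivity $\lambda$ we trivially have $b_0+1\le\lambda$, while Beck's criterion and the usual bounds on the number of small cuts give $b_0+1=\Omega(\lambda/\ln n)$. We know of no earlier result which closes this gap for all graphs. On matroids, Bednarska and Pikhurko~\cite{BP} solved a different biased game, in which Maker wants a circuit.

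Much of this work was guided by a comparison with random play. For a set $Y$, let $Y_p$ contain every element of $Y$ independently with probability $p$. Let $p_c$ be the density at which $X_p$ is winning with probability $1/2$. If both players of the $(1:b)$ game move at random, then Maker ends up with a random set of density about $1/(b+1)$. The \emph{Erd\H{o}s paradigm} predicts that perfect play has the same outcome, so that $b_0$ is about $1/p_c$ (see~\cite{BeckBook}). The prediction is correct for connectivity on $K_n$. It is far from correct when Maker wants a triangle in $K_n$, where $1/p_c=\Theta(n)$ and $b_0=\Theta(\sqrt n)$~\cite{CE}. For Picker-Chooser games, Nenadov~\cite{Nenadov} recently proved that one of the two predicted inequalities always holds up to a constant factor. For Maker-Breaker games the paradigm has mostly been examined one game and one type of board at a time.

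We prove that
\[
b_0+1=\Theta(1/p_c)
\]
for every graph and every matroid, with absolute implied constants. The proof uses only submodularity, so we work in the following setting. A \emph{deficiency function} on $X$ is an integer-valued function $\rho$ on $2^X$ with $\rho(X)=0<\rho(\emptyset)$ such that
\begin{equation}\label{eq:dim}
0\le \rho(S')-\rho(S'\cup\{x\})\le \rho(S)-\rho(S\cup\{x\})
\qquad\text{for all } S\subseteq S'\subseteq X,\ x\in X.
\end{equation}
Its \emph{degree} is $\Delta=\max_x\bigl(\rho(\emptyset)-\rho(\{x\})\bigr)$. In the game $(X,\rho)$, a set $S$ is winning if $\rho(S)=0$. We put
\[
R(p)=\E\,\rho(X_p).
\]

The deficiency functions of degree $1$ are exactly the functions $\operatorname{rank}(X)-\operatorname{rank}(S)$ of matroids of positive rank. For the Connectivity game, $\rho(S)$ is the number of components of $(V(G),S)$ minus one. Other matroids give the games in which Maker wants $k$ edge-disjoint spanning trees of $G$, or a spanning subgraph which is generically rigid in $\mathbb R^d$. The Minimum Degree $k$ game on $G$ has the deficiency function $\sum_v\max\{k-d_S(v),0\}$, whose degree is at most $2$.

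We now state our results. The first is a winning criterion for Breaker, and it is the main new ingredient.

\begin{theorem}\label{th:breaker}
For every $\eps>0$ there is a constant $K=K(\eps)>1$ with the following property. Let $\rho$ be a deficiency function of degree $\Delta$ and let $0<p<1$. If
\[
R(p)\ge Ka\Delta\qquad\text{and}\qquad b\ge a\left(\frac{e+\eps}{p}+K\right),
\]
then Breaker wins the $(a:b)$ game $(X,\rho)$.
\end{theorem}

The strategies of Breaker in~\cite{CE,HMS} isolate a vertex by playing a Box Game on stars. A general matroid offers nothing to use as boxes; for instance, any two cocircuits of a uniform matroid of rank $r$ on at least $2r$ elements intersect. Our Breaker instead claims, again and again, a set which would be valuable to Maker, and he adapts the size of this set as the game develops.

For Maker we have two criteria. The first extends Beck's criterion~\cite{Beck}. The second is designed for large $a$.

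\begin{theorem}\label{th:maker}
Let $\rho$ be a deficiency function and let $0<p<1$. If $R(p)<\frac1{a+1}\le(1-p)^b$, then Maker wins the $(a:b)$ game $(X,\rho)$.
\end{theorem}

\begin{theorem}\label{th:maker2}
Let $\rho$ be a deficiency function and let $r=\rho(\emptyset)$. Let $\tau_1,\dots,\tau_r\ge0$ be real numbers such that $|X\setminus S|\ge\tau_1+\dots+\tau_{\rho(S)}$ for every $S\subseteq X$. If
\[
\sum_{i=1}^r e^{-a\tau_i/b}<e^{-a},
\]
then Maker wins the $(a:b)$ game $(X,\rho)$.
\end{theorem}

For a matroid of rank $r$ with $k$ disjoint bases we may take every $\tau_i=k$. Thus Maker wins whenever $b<ak/(a+\ln r)$.

Theorems~\ref{th:breaker} and~\ref{th:maker} lead to our main result. A sequence of games with $p_c\to0$ has a \emph{sharp threshold} if, for every fixed $0<\eps<1$, the probability that $X_p$ is winning tends to $0$ for $p=(1-\eps)p_c$ and to $1$ for $p=(1+\eps)p_c$.

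\begin{theorem}\label{th:main}
There is an absolute constant $C$ for which the following holds.
\begin{description}
\item[$(i)$] For every matroid of positive rank, and in particular for the Connectivity game on every connected graph,
\[
\frac1{8p_c}\le b_0+1\le\frac{C}{p_c}.
\]
More generally, $\frac1{8Lp_c}\le b_0+1\le\frac{CL}{p_c}$ for every deficiency function of degree $\Delta$, where $L=1+\lceil\log_2\Delta\rceil$.
\item[$(ii)$] For every sequence of deficiency functions of bounded degree with $p_c\to0$ and a sharp threshold,
\[
\frac{\ln2-o(1)}{p_c}\le b_0\le\frac{e+o(1)}{p_c}.
\]
\end{description}
\end{theorem}

For graphs we obtain an explicit formula which is valid for every $a$. Given a partition $P$ of $V(G)$ into $|P|\ge2$ non-empty parts, let $e(P)$ be the number of edges joining different parts. Put
\[
\kappa=\min_P\frac{e(P)}{|P|\ln|P|}\qquad\text{and}\qquad\mu=\max\{1,\kappa\}.
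\]

\begin{theorem}\label{th:graph}
There is an absolute constant $C'$ such that the Connectivity game on every connected graph of edge-connectivity $\lambda$ satisfies
\[
\tfrac14\min\{\lambda,a\mu\}\le b_0(a)+1\le\min\{\lambda,C'a\mu\}\qquad\text{for every } a\ge1.
\]
Moreover $\mu=\Theta(1/p_c)$, and hence $b_0(a)+1=\Theta(\min\{\lambda,a/p_c\})$.
\end{theorem}

In other words, up to a constant factor the doubly biased game follows the random one until Breaker can claim a whole cut in one move. For $K_n$ this is the order of magnitude $\min\{n,an/\ln n\}$ found in~\cite{HMS}. Higher connectivity is covered as well.

\begin{corollary}\label{cor:k}
Let $G$ be a $k$-edge-connected graph. The game on $E(G)$ in which Maker wants a $k$-edge-connected spanning subgraph satisfies $b_0+1=\Theta(1/p_c)$, with constants independent of $G$ and $k$.
\end{corollary}

Finally, the asymptotic equality which holds on $K_n$ does not extend to all boards. It can fail in either direction.

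\begin{proposition}\label{prop:ex}
\begin{description}
\item[$(i)$] For every sufficiently large multiple $b$ of $15$ there is a sequence of simple graphs on which Breaker wins the $(1:b)$ Connectivity game, although $X_{0.95/b}$ is winning with probability tending to $1$.
\item[$(ii)$] For every $1<c<e/(e-1)$ there is a sequence of matroids and biases $b\to\infty$ for which Maker wins the $(1:b)$ game, although $X_{c/b}$ is winning with probability tending to $0$.
\end{description}
\end{proposition}

Graphs have at least two vertices and may have parallel edges. During a game, $M$ and $B$ denote the current sets of Maker and Breaker. We use the standard fact that a winning strategy of Maker can be adapted to a Breaker who sometimes claims fewer than $b$ elements. We also use the theorem of Tutte~\cite{Tutte} and Nash-Williams~\cite{NW} that a $2k$-edge-connected graph has $k$ edge-disjoint spanning trees. We write $t^+=\max\{t,0\}$ and $H_j=\sum_{i=1}^j1/i$.

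Section~\ref{sec:def} collects some facts on deficiency functions. Theorem~\ref{th:breaker} is proved in Section~\ref{sec:breaker}, and Theorems~\ref{th:maker} and~\ref{th:maker2} in Section~\ref{sec:maker}. The remaining statements are proved in Section~\ref{sec:bias}, and Section~\ref{sec:open} contains open problems.

\section{Deficiency functions}\label{sec:def}

Fix a deficiency function $\rho$ of degree $\Delta$. By~\eqref{eq:dim}, adding one element lowers $\rho$ by at most $\Delta$, and
\begin{equation}\label{eq:super}
\rho(S)+\rho(S')\le\rho(S\cap S')+\rho(S\cup S')\qquad\text{for all } S,S'\subseteq X.
\end{equation}
The next two lemmas are well known (for the first, see~\cite{FMV}). We include their short proofs.

\begin{lemma}\label{lem:sample}
For all $S,T\subseteq X$ and $0\le p\le1$ we have $\E\,\rho(S\cup T_p)\le(1-p)\rho(S)+p\,\rho(S\cup T)$.
\end{lemma}

\begin{proof}
Let $T=\{x_1,\dots,x_k\}$ and $S_i=S\cup\{x_1,\dots,x_i\}$. Add the elements of $T_p$ to $S$ in this order. If $x_i\in T_p$, then by~\eqref{eq:dim} adding it lowers $\rho$ by at least $\rho(S_{i-1})-\rho(S_i)$. The expected total decrease is therefore at least $p(\rho(S)-\rho(S\cup T))$.
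\end{proof}

\begin{lemma}\label{lem:disjoint}
There are $b_0+1$ pairwise disjoint winning sets.
\end{lemma}

\begin{proof}
Let $b_0+1$ players claim one element at a time, in cyclic order. Each follows a winning strategy of Maker and regards all the others together as Breaker. Each of them ends with a winning set.
\end{proof}

The following lemma relates $R(p)$ to the failure probability $\varphi(p)=\Pr[\rho(X_p)>0]$. Both functions are non-increasing, $\varphi\le R$, and $\varphi(p_c)=1/2$.

\begin{lemma}\label{lem:R}
Let $0<p,p'<1$.
\begin{description}
\item[$(i)$] If $p+p'\le1$, then $R(p+p')\le\varphi(p')R(p)$.
\item[$(ii)$] If $p+p'\le1$, then $R(p+p')\le(1-p')^{b_0+1}R(p)$.
\item[$(iii)$] If $p<p'$, then $\displaystyle R(p')\le\frac{\varphi(p)}{1-\varphi(p)}\cdot\frac{\Delta}{\ln(p'/p)}$.
\end{description}
\end{lemma}

\begin{proof}
Let $W$ and $W'$ be independent copies of $X_p$ and $X_{p'}$. Their union has density at most $p+p'$, so $R(p+p')\le\E\,\rho(W\cup W')$. Now $\rho(W\cup W')$ is at most $\rho(W)$, and it vanishes when $W'$ is winning. This gives $(i)$.

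For $(ii)$, take the winning sets $T$ from Lemma~\ref{lem:disjoint} and add the independent sets $W'\cap T$ to $W$ one after another. By Lemma~\ref{lem:sample}, each addition multiplies the expected deficiency by at most $1-p'$.

For $(iii)$, let $p\le q\le p'$ and put $D_x=\rho(X_q\setminus\{x\})-\rho(X_q\cup\{x\})\in[0,\Delta]$. Differentiation gives $R'(q)=-\sum_x\E D_x$. Hence the Efron--Stein inequality (see~\cite{BLM}) yields
\[
\Var\rho(X_q)\le q(1-q)\sum_x\E D_x^2\le-\Delta qR'(q).
\]
By the Cauchy--Schwarz inequality, $R(q)^2\le\varphi(p)\,\E[\rho(X_q)^2]$, so the variance is at least $R(q)^2(1-\varphi(p))/\varphi(p)$. Since $R(q)>0$, we obtain
\[
\left(\frac1{R(q)}\right)'\ge\frac{1-\varphi(p)}{\varphi(p)}\cdot\frac1{\Delta q}.
\]
Integrating from $p$ to $p'$ proves $(iii)$.
\end{proof}

To evaluate a position we complete it at random. For $A,D\subseteq X$ let
\[
R_p(A,D)=\E\,\rho\bigl(A\cup(X\setminus D)_p\bigr).
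\]
Then $R_p(M,B)$ equals $R(p)$ at the start of the game and $\rho(M)$ at its end. Random completions were used in a similar way for random-turn games in~\cite{PSSW} and for Picker-Chooser games in~\cite{Nenadov}. The last lemma says that a set which is valuable to Maker is also valuable to Breaker, whatever else Maker claims.

\begin{lemma}\label{lem:steal}
Let $(M,B)$ be a position, let $T$ be a set of free elements and let $A\subseteq X$. Then
\[
R_p(M\cup A,B)\le(1-p)\,R_p(M\cup A,B\cup T)+p\,R_p(M\cup T,B).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sample} to $S=M\cup A\cup(X\setminus(B\cup T))_p$ and average over $S$. It remains to note that $\E\,\rho(S\cup T)=R_p(M\cup A\cup T,B)\le R_p(M\cup T,B)$.
\end{proof}

\section{Breaker's strategy}\label{sec:breaker}

\begin{proof}[Proof of Theorem~\ref{th:breaker}]
Put $\eta=e+\eps/2$. Choose $0<\alpha\le1$ so small, and then $K\ge\eta$ so large, that $\beta=1-e^{-\alpha}$ satisfies
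\begin{equation}\label{eq:const}
\beta\ge\frac{\alpha\eta}{e+\eps}\qquad\text{and}\qquad
\beta(K-1)\ge\left(\frac2\eps\right)^{\alpha}\left(\frac{2e}\eps+1\right).
\end{equation}

We let Breaker claim his elements one at a time. Consider a moment at which he is about to claim an element, or at which the game is over. Let $j\le b$ be the number of elements he has claimed since Maker's last move (since the start, if Maker has not moved). A pair $(s,g)$ of positive reals is \emph{valid} at this moment if
\begin{equation}\label{eq:valid}
R_p(M\cup A,B)\ge g\quad\text{for every set $A$ of at most $s+aj/b$ free elements.}
\end{equation}
Breaker plays in phases, which need not begin or end together with his moves. Between phases he holds a valid pair $(s,g)$ such that
\begin{equation}\label{eq:inv}
(s/a)^\alpha g\ge(K-1)a\Delta.
\end{equation}
Initially he takes $s=a$ and $g=(K-1)a\Delta$. This pair is valid because $R(p)\ge Ka\Delta$ and one element lowers $\rho$ by at most $\Delta$.

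\medskip\noindent\textbf{Breaker's strategy:} If $\rho(X\setminus B)>0$, then Breaker has already won. Otherwise he plays a phase, which consists of two steps.

\emph{First step.} As long as the pair $(es,e^{-\alpha}g)$ is valid, he replaces $(s,g)$ by it. This does not change the left-hand side of~\eqref{eq:inv}. The process stops, because the set $A$ of all free elements has $R_p(M\cup A,B)=0$. When it stops, there is a set $T$ of free elements with
\begin{equation}\label{eq:T}
|T|\le es+a\qquad\text{and}\qquad R_p(M\cup T,B)<(1-\beta)g.
\end{equation}

\emph{Second step.} He claims free elements of $T$, over as many moves as necessary. The phase ends when he is about to claim an element and none of $T$ is free, or when the game is over. He then replaces $(s,g)$ by
\[
s'=\left(1-\frac{\eta a}{b}\right)s,\qquad g'=(1+\beta p)\,g.
\]

\medskip
We check first that the new pair satisfies~\eqref{eq:inv}. Since $b/a-\eta\ge(e+\eps)/p$, we have $s'>0$ and
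\[
\left(\frac{s}{s'}\right)^\alpha=\left(1+\frac{\eta}{b/a-\eta}\right)^\alpha
\le1+\frac{\alpha\eta p}{e+\eps}\le1+\beta p,
\]
as required.

Next we bound $|T|$. Let $M,B,j,s,g$ refer to the beginning of the second step. As $R_p(M,B)\ge g$, it follows from~\eqref{eq:T} that $\beta g<\Delta|T|\le\Delta(es+a)$. In particular $T\ne\emptyset$. Together with~\eqref{eq:inv} this gives
\[
\left(\frac sa\right)^\alpha\left(\frac{es}a+1\right)>\beta(K-1).
\]
By~\eqref{eq:const} we get $s/a>2/\eps$, and therefore $|T|\le es+a\le\eta s$.

It remains to show that $(s',g')$ is valid. Let $M',B',j'$ refer to the end of the phase. Suppose that during the phase Breaker claimed $u\le\eta s$ elements and Maker made $w$ moves, so that $j+u=wb+j'$. Let $A'$ be a set of at most $s'+aj'/b$ elements which are free at the end of the phase, and put $A=(M'\setminus M)\cup A'$. All elements of $A$ were free when the phase began, and
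\[
|A|\le aw+s'+\frac{aj'}b=s'+\frac{a(j+u)}b\le s+\frac{aj}b.
\]
Hence $R_p(M\cup A,B)\ge g$ by~\eqref{eq:valid}. We have $B\subseteq B'\subseteq B\cup T$ and $T\setminus B'\subseteq M'$, so $R_p(M'\cup A',B')=R_p(M\cup A,B\cup T)$. Lemma~\ref{lem:steal} and~\eqref{eq:T} now give
\[
R_p(M'\cup A',B')\ge\frac{g-p(1-\beta)g}{1-p}=\left(1+\frac{\beta p}{1-p}\right)g\ge g'.
\]

Thus Breaker can always follow the strategy. He claims at least one element in every phase, so unless he has won earlier, some phase ends with the board exhausted. At that moment~\eqref{eq:valid} with $A=\emptyset$ gives $\rho(M)=R_p(M,B)>0$, and Breaker wins.
\end{proof}

\section{Maker's strategies}\label{sec:maker}

\begin{proof}[Proof of Theorem~\ref{th:maker}]
We follow Beck's potential argument~\cite{Beck}, with the potential $\Phi=R_p(M,B)$. Let $Z=M\cup(X\setminus B)_p$, and define the \emph{weight} of a free element $x$ by
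\[
I(x)=\E\bigl[\rho(Z)-\rho(Z\cup\{x\})\bigr].
\]

\noindent\textbf{Maker's strategy:} In each of the $a$ steps of his move, Maker claims a free element of largest current weight.

\medskip
When Maker claims $x$, the potential drops by $I(x)$, and by~\eqref{eq:dim} no weight increases. When Breaker claims $x$, the set $Z$ is conditioned on the event $x\notin Z$, which has probability $1-p$. Hence $\Phi$ and all the weights grow by a factor of at most $1/(1-p)$. Moreover, the new potential $\Phi'$ satisfies $\Phi=p(\Phi-I(x))+(1-p)\Phi'$, that is, $\Phi'=\Phi+pI(x)/(1-p)$.

After Breaker's first move, $\Phi\le(1-p)^{-b}R(p)<1$. Consider a move of Maker which does not end the game, and let $\theta$ be the largest weight after it. This move lowered $\Phi$ by at least $a\theta$. Breaker's reply raises $\Phi$ by at most
\[
\theta\sum_{i=1}^bp(1-p)^{-i}=\theta\bigl((1-p)^{-b}-1\bigr)\le a\theta.
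\]
So $\Phi<1$ throughout the game. At the end $\Phi=\rho(M)$ is an integer, and thus $\rho(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:maker2}]
We build a potential from the functions which define the principal partition of a submodular function (see~\cite{Fujishige}). In a position $(M,B)$, and for $t\ge0$, let
\[
f(S)=|X\setminus(S\cup B)|,\qquad h_t(S)=t\rho(S)-f(S),\qquad \delta_t=\max_{M\subseteq S\subseteq X}h_t(S).
\]
Note that $\delta_t\ge h_t(X)=0$ and that $h_t$ satisfies~\eqref{eq:super}. Put $\gamma=a/b$ and
\[
\Psi=\gamma^2\int_0^\infty e^{-\gamma t}\delta_t\,dt.
\]
We will use the identity $\gamma^2\int_0^\infty e^{-\gamma t}(t-y)^+\,dt=e^{-\gamma y}$, valid for $y\ge0$. At the start $\delta_t\le\sum_i(t-\tau_i)^+$, so $\Psi\le\sum_ie^{-\gamma\tau_i}<e^{-a}$.

\medskip\noindent\textbf{Maker's strategy:} In each step, as long as $\rho(M)>0$, Maker chooses a set $S_0$ which attains
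\[
\tau=\min\{f(S)/\rho(S): S\supseteq M,\ \rho(S)>0\}
\]
and claims an element $x\notin S_0\cup B$.

\medskip
Suppose that $\Psi<e^{-a}$ at the beginning of a round. Every $S\supseteq M$ with $\rho(S)>0$ gives $\delta_t\ge(t-f(S))^+$. Hence $e^{-\gamma f(S)}<e^{-a}$, that is, $f(S)>b$. After Breaker's move each such $S$ still has $f(S)>0$. Maker's steps do not change $f$, so he can carry out every step of this round.

Consider one step. We have $\rho(S_0\cup\{x\})\le\rho(S_0)-1$, since otherwise $S_0\cup\{x\}$ would have a smaller ratio than $S_0$. Furthermore, $h_t(S)\le(t-\tau)\rho(S)$ for all $S\supseteq M$, with equality for $S_0$. Therefore $\delta_t=0$ for $t\le\tau$. For $t\ge\tau$ and $S\supseteq M\cup\{x\}$ we get
\begin{align*}
h_t(S)&\le h_t(S\cap S_0)+h_t(S\cup S_0)-h_t(S_0)\\
&\le\delta_t+(t-\tau)\bigl(\rho(S\cup S_0)-\rho(S_0)\bigr)\le\delta_t-(t-\tau).
\end{align*}
So the step lowers $\delta_t$ by at least $(t-\tau)^+$.

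Suppose that Maker has not won by the end of the round, and let $\sigma$ be the value of $\tau$ in his last step. During his move $\tau$ does not decrease, and Breaker's move raised each $\delta_t$ by at most $b$. After the round, then, $\delta_t=0$ for $t\le\sigma$, while for $t>\sigma$ the change in $\delta_t$ over the round is at most $b-a(t-\sigma)$. The change in $\Psi$ is thus at most
\[
\gamma^2\int_\sigma^\infty e^{-\gamma t}\bigl(b-a(t-\sigma)\bigr)\,dt=e^{-\gamma\sigma}(\gamma b-a)=0.
\]
By induction, Maker can follow the strategy until $\rho(M)=0$.
\end{proof}

\section{The threshold bias}\label{sec:bias}

In this section $K_0=K(1/4)$ is the constant of Theorem~\ref{th:breaker}. Thus Breaker wins whenever
\begin{equation}\label{eq:crit}
R(p)\ge K_0a\Delta\qquad\text{and}\qquad b\ge a(3/p+K_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
$(i)$ For the lower bound put $p=(3+L)p_c\le4Lp_c$. It suffices to prove that $b_0+1\ge1/(2p)$, so we may assume that $p\le1/2$. Lemma~\ref{lem:R}$(iii)$ gives $R(3p_c)\le\Delta/\ln3<\Delta$. Applying Lemma~\ref{lem:R}$(i)$ $L$ times, we get $R(p)<2^{-L}\Delta\le1/2$. For $b=\lfloor1/(2p)\rfloor$ we have $(1-p)^b\ge1-bp\ge1/2$, so Maker wins by Theorem~\ref{th:maker}.

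For the upper bound, let $C_1$ be a large absolute constant and suppose that $b_0\ge C_1L/p_c$. Put $p=p_c/2$. By Lemma~\ref{lem:R}$(ii)$,
\[
\tfrac12\le R(p_c)\le(1-p)^{b_0}R(p)\le e^{-C_1L/2}R(p).
\]
Since $\Delta\le2^L$, for large enough $C_1$ we have $R(p)\ge K_0\Delta$ and $b_0\ge C_1/(2p)\ge3/p+K_0$. By~\eqref{eq:crit}, Breaker wins the $(1:b_0)$ game, a contradiction. So we may take $C=C_1+1$.

$(ii)$ Fix $0<\eps<1/2$. As $\varphi((1+\eps)p_c)\to0$, Lemma~\ref{lem:R}$(iii)$ shows that $R(p)\to0$ for $p=(1+2\eps)p_c$. Theorem~\ref{th:maker} then gives
\[
b_0\ge\left\lfloor\frac{\ln2}{-\ln(1-p)}\right\rfloor=\frac{\ln2-o(1)}{(1+2\eps)p_c}.
\]

Now let $p=(1-2\eps)p_c$. We claim that $R(p)\to\infty$. Otherwise there are a positive integer $m$ and a subsequence on which $R(p)\le m/2$, so that $\rho(X_p)\le m$ with probability at least $1/2$. If $\rho(S)>0$, then by~\eqref{eq:dim} every winning set contains an element whose addition lowers $\rho(S)$. By Lemma~\ref{lem:disjoint} and part $(i)$, there are at least $1/(8Lp_c)$ such elements. Adding an independent copy of $X_{\eps p_c/m}$ to $S$ therefore lowers $\rho$ with probability at least $\xi=1-e^{-\eps/(8Lm)}$. Adding $m$ such copies to $X_p$, we find that $X_{(1-\eps)p_c}$ is winning with probability at least $\xi^m/2$. This contradicts the sharpness of the threshold and proves the claim.

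Theorem~\ref{th:breaker} now gives $b_0\le\frac{e+\eps}{(1-2\eps)p_c}+K(\eps)$ for all but finitely many members of the sequence. Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
For the lower bound it suffices to show that Maker wins in each of the following two cases.

\medskip\noindent\textbf{Case 1:} $1\le b\le\frac14\min\{\lambda,a\kappa\}$. Put $\tau_i=\frac\lambda4+\frac\kappa2\ln(i+1)$. If $\rho(S)=j\ge1$, then the components of $S$ form a partition $P$ with $j+1$ parts, and
\[
|X\setminus S|\ge e(P)\ge(j+1)\max\{\lambda/2,\ \kappa\ln(j+1)\}\ge\tau_1+\dots+\tau_j.
\]
Since $a\tau_i/b\ge a+2\ln(i+1)$ and $\sum_{i\ge1}(i+1)^{-2}<1$, Theorem~\ref{th:maker2} applies.

\medskip\noindent\textbf{Case 2:} $1\le b\le\frac14\min\{\lambda,a\}$. Here we use Lehman's strategy~\cite{Lehman}. As $\lambda\ge2(b+1)$, there are $b+1$ edge-disjoint spanning trees. Maker maintains disjoint sets $T_0,\dots,T_b$ of free edges such that every $M\cup T_i$ is connected and spanning. A move of Breaker misses one of these sets, say $T_0$. If it removes $b_i$ edges from $T_i$, then at most $b_i$ edges of $T_0$ reconnect what is left of $M\cup T_i$. Maker claims all these edges, of which there are at most $b\le a$, and completes his move arbitrarily. The invariant is restored once all claimed edges are discarded from the sets $T_i$. At the end of the game these sets are empty, so $M$ is connected and spanning.

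\medskip
We turn to the upper bound. With bias $\lambda$ Breaker claims a cut in his first move, so $b_0(a)+1\le\lambda$. Let $P$ attain $\kappa$, let $m=|P|$, and let $d_i$ be the number of edges leaving the $i$th part. The average of the $d_i$ is $2\kappa\ln m$. If $m<(K_0a+1)^2$, then $\lambda\le2\kappa\ln m\le4K_0a\kappa$ and we are done. Otherwise let $p=1-e^{-1/(4\kappa)}$. Every part which is left by no edge of $X_p$ contains a component of $X_p$. By convexity,
\[
R(p)\ge\sum_{i=1}^me^{-d_i/(4\kappa)}-1\ge\sqrt m-1\ge K_0a.
\]
Since $1/p\le1+4\kappa$, it follows from~\eqref{eq:crit} that $b_0(a)<(15+K_0)a\mu$.

Finally, a minimum cut shows that $\kappa\le\lambda/(2\ln2)$, so $\mu\le\lambda$. The case $a=1$ therefore gives $b_0+1=\Theta(\mu)$, and $\mu=\Theta(1/p_c)$ by Theorem~\ref{th:main}$(i)$.
\end{proof}

The last estimate does not involve games. It is closely related to the results of Bencz\'ur and Karger~\cite{BK} on sampling edges according to their strength.

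\begin{proof}[Proof of Corollary~\ref{cor:k}]
Let $\mathcal C$ be the family of winning sets, and let $\mathcal T_i$ be the family of edge-sets which contain $i$ edge-disjoint spanning trees. If $\mathcal T_i$ is non-empty, then it is the family of spanning sets of the $i$-fold union of the graphic matroid, and Theorem~\ref{th:main}$(i)$ applies to it. With $j=\max\{1,\lfloor k/2\rfloor\}$ we have $\mathcal T_{3j}\subseteq\mathcal C\subseteq\mathcal T_j$. Let $p=p_c(\mathcal T_j)$. Then $p_c(\mathcal C)\ge p$ and $1\le b_0(\mathcal C)+1\le C/p$, which settles the case $p\ge1/9$.

If $p<1/9$, split $X_{9p}$ at random into three parts, each distributed as $X_{3p}$. Each part lies in $\mathcal T_j$ with probability at least $7/8$, so $X_{9p}\in\mathcal T_{3j}$ with probability at least $5/8$. Hence $p_c(\mathcal C)\le p_c(\mathcal T_{3j})\le9p$ and $b_0(\mathcal C)+1\ge b_0(\mathcal T_{3j})+1\ge1/(72p)$.
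\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
$(i)$ Let $d\to\infty$. The intervals $[i2^h,(i+1)2^h]\subseteq[0,2^d]$, with integers $i,h\ge0$, form a binary tree under inclusion. The root is on level $0$ and the unit intervals are the leaves, on level $d$. Define a graph on $\{0,1,\dots,2^d\}$ by joining the ends of each interval by a \emph{bundle} of parallel edges. The bundle of a leaf has $2bd/5$ edges, and every other bundle has $b/3$ edges.

The underlying simple graph is a triangulated polygon. By planar duality, a minimal cut consists either of the bundles on a path from the root to a leaf, or of the bundles on a path between two leaves with its top node omitted. The set $X_{0.95/b}$ misses a given leaf bundle with probability at most $q_0=e^{-0.38d}$, and any other given bundle with probability at most $q=e^{-0.95/3}$. Put $z=(2q)^dq_0\le e^{-d/300}$. Since $4q^2\ge2$, the probability that some cut is missed is at most
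\[
z+q_0^2\sum_{h=1}^d2^{d-h}(4q^2)^{h-1}\le z+dz^2=o(1).
\]

We now describe Breaker's strategy; any spare edges are claimed arbitrarily. Call a node \emph{ready} if Breaker owns the bundles of all its proper ancestors, and Maker has no edge in its bundle or in the bundle of a descendant. Breaker first claims the three bundles on levels $0$ and $1$. After Maker's reply, at least three nodes on level $2$ are ready.

Suppose that it is Breaker's turn and that $x$ nodes on level $i<d$ are ready. In each move he picks three of them which are still ready and were not picked before (all of them, if fewer remain), and claims their bundles. Suppose that this lasts $t$ rounds and that $u$ of the $x$ nodes are never picked. Then $x-u\ge3t-2$. Maker spent at least $u$ of his $t$ moves on the unpicked nodes or their descendants, so $u\le t$. Each of his other moves spoils at most one child of a picked node. The number of ready nodes on level $i+1$ is therefore at least
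\[
2(x-u)-(t-u)\ge2x-\frac{u+3t}2\ge\frac32(x-2)+2.
\]

So Breaker reaches a position in which it is his turn and $x\ge(3/2)^{d-2}$ leaves are ready. He now plays the Box Game on their bundles. A first player with bias $b$, against bias $1$, can fully claim one of $x\ge2$ disjoint sets of equal size at most $(b-2)\ln x$ (see~\cite{CE} and~\cite[Section~2]{HMS}). Since $\ln(3/2)>2/5$, this applies when $b$ and $d$ are large. Breaker thus owns all the bundles on a path from the root to a leaf, and these form a cut.

To obtain a simple graph, replace each vertex by a clique and attach the old edges to distinct vertices of the cliques. Breaker's strategy still works. If the cliques are large enough, then with probability $1-o(1)$ all of them are connected in $X_{0.95/b}$.

$(ii)$ Let $b=r\to\infty$, $m=\lceil e^{(e-2)r}\rceil$ and $N=(b+1)r+\lceil bH_m\rceil=(e-1+o(1))br$. The board consists of $m$ disjoint blocks of size $N$, and Maker needs $r$ elements from every block. This is the game on a direct sum of uniform matroids. Put $y=c(e-1)$, so that $1<y<e$ and hence $y-1-\ln y<e-2$. By Stirling's formula, $X_{c/b}$ has exactly $r-1$ elements in a given block with probability $e^{-(y-1-\ln y+o(1))r}=\omega(1/m)$. The blocks are independent, so $X_{c/b}$ is winning with probability $o(1)$.

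For Maker we use an averaging argument as in~\cite{GS}. A block $Y$ is \emph{active} if $|M\cap Y|<r$, and its \emph{danger} is $|B\cap Y|/b-|M\cap Y|$. Maker always plays in an active block of largest danger. We claim that after each round any $j$ active blocks have average danger at most $H_m-H_j$. This holds initially. Breaker's move raises the total danger of any family of blocks by at most $1$. If Maker then plays in one of the $j$ blocks, their total has not increased over the round. Otherwise, consider them together with the block in which he plays, just before his move. Adding this block does not lower the average, which is thus at most $H_m-H_{j+1}+\frac1{j+1}=H_m-H_j$.

Consequently, before each move of Maker every active block has danger at most $H_m$. It therefore has at most $bH_m+(b+1)(r-1)<N$ claimed elements. So Maker can follow his strategy until no block is active.
\end{proof}

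\section{Concluding remarks and open problems}\label{sec:open}

\paragraph{The best constants.} For matroids with $p_c\to0$ and a sharp threshold, all limit points of $b_0p_c$ lie in $[\ln2,e]$. We have not determined the smallest interval with this property. In particular, we do not know whether $e$ can be lowered to the value $e/(e-1)$ of Proposition~\ref{prop:ex}$(ii)$, or whether it can be lowered to $1$ for graphs. It would also be interesting to determine the order of $b_0(a)$ for all matroids, uniformly in $a$.

\paragraph{Other games.} Every Maker-Breaker game has a deficiency function: let $\rho(S)$ count the sets which meet every winning set and are disjoint from $S$. Its degree may be exponentially large, and the triangle game shows that the lower bound in Theorem~\ref{th:main}$(i)$ must depend on $\Delta$. We know of no such example for the upper bound. Is there an absolute constant $C$ such that $b_0\le C/p_c$ for \emph{every} Maker-Breaker game? This would be the Maker-Breaker counterpart of Nenadov's theorem~\cite{Nenadov}. Our proof does not give it, as Lemma~\ref{lem:steal} needs submodularity and the choice of the initial pair $(s,g)$ needs a bound on $\Delta$.

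\end{document}
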